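\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\bT}{\mathbf{T}}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Powers of the Beurling transform]{Weighted estimates for powers of the Beurling transform and Vinogradov's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
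Hyt\"onen, Roncal and Tapiola conjectured that the $m$th power of the Beurling transform has norm $O(m[w]_{A_2})$ on $L^2(w)$. Their parallel conjecture for general rough kernels is now known to be false, and the sharp general theory leaves an extra factor $(\log m)^{1/2}$. We reduce this factor to $(\log m)^{1/3+\eps}$, and we prove that the conjecture holds without any loss in mean square over $m$. The first result rests on a mean value theorem of Vinogradov type for arbitrary measures that are spread out at a coarse scale. We do not settle the conjecture for individual $m$. We show that it contains an arithmetic problem: any exponent below $1/6$ would improve on the Vinogradov--Korobov exponent for shifted lattice sums.
\end{abstract}

\maketitle

\section{Introduction and main results}

The linear $A_2$ bound for the Beurling transform $B$ was asked for by Astala, Iwaniec and Saksman \cite{AIS}, proved by Petermichl and Volberg \cite{PV}, and extended to all Calder\'on--Zygmund operators by Hyt\"onen \cite{Hyt}. This paper studies how the constant in that bound grows along the powers $B^m$. These are given by
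\[
B^m=\frac{(-1)^m m}{\pi}\,T_m,\qquad T_mf=\operatorname{p.v.}K_m*f,\qquad
K_m(z)=\frac{\chi_m(z)}{|z|^2},\qquad \chi_m(z)=\Big(\frac{\bar z}{z}\Big)^m .
\]
Write $\ave{f}_Q$ for the average of $f$ on a square $Q$, and $[w]_{A_2}=\sup_Q\ave{w}_Q\ave{w^{-1}}_Q$. A family $\Sc$ of squares is \emph{sparse} if its members $Q$ contain pairwise disjoint sets of measure at least $|Q|/2$. We put
\[
\mathcal A(f,g)=\sup_{\Sc\ \mathrm{sparse}}\ \sum_{Q\in\Sc}|Q|\ave{|f|}_Q\ave{|g|}_Q .
\]

Dragi\v cevi\'c \cite{Dra} proved that $\|B^m\|_{L^2(w)\to L^2(w)}\le Cm^3[w]_{A_2}$. Hyt\"onen \cite{Hyt2} replaced $m^3$ by $m^{1+\eps}$ and suggested that the growth should be linear. Hyt\"onen, Roncal and Tapiola \cite{HRT} obtained $m\min\{1+\log m,[w]_{A_2}\}$ and conjectured that
\begin{equation}\label{eq:conj}
\|B^m\|_{L^2(w)\to L^2(w)}\le C\,m\,[w]_{A_2}.
\end{equation}
They stated this as a special case of a linear $A_2$ conjecture for all homogeneous kernels with bounded angular part.

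That general conjecture was disproved by Honz\'ik. Honz\'ik and Lerner \cite{HL} then showed that the sharp power of $[w]_{A_2}$ is $3/2$; as reported there, this was also found by K.~Li. They also proved a linear bound with the square root of the Dini norm of the angular part. For $m\ge2$, their results give
\begin{equation}\label{eq:HL}
\|B^m\|_{L^2(w)\to L^2(w)}\le C\,m\,[w]_{A_2}\min\{\log m,[w]_{A_2}\}^{1/2},
\end{equation}
which is the best earlier bound that we know. Both of their theorems are sharp among general kernels. Our first main result goes below \eqref{eq:HL} by using the multiplicative structure of $\chi_m$.

\begin{theorem}\label{thm:main1}
Let $\eps>0$ and $m\ge2$. For every $w\in A_2$,
\begin{equation}\label{eq:main1}
\|B^m\|_{L^2(w)\to L^2(w)}\le C_\eps\,m\,[w]_{A_2}\min\{\log m,[w]_{A_2}\}^{1/3+\eps}.
\end{equation}
For all bounded compactly supported $f$ and $g$,
\begin{equation}\label{eq:main1s}
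|\langle B^mf,g\rangle|\le C_\eps\,m\,(\log m)^{2/3+\eps}\mathcal A(f,g).
\end{equation}
\end{theorem}

The domination theorem of \cite{HRT} gives \eqref{eq:main1s} with the first power of $\log m$. Our second main result is the conjectured bound on average over $m$.

\begin{theorem}\label{thm:main2}
For every $M\ge1$, $w\in A_2$ and $f\in L^2(w)$,
\[
\Big(\frac1M\sum_{m\le M}\frac{\|B^mf\|_{L^2(w)}^2}{m^2}\Big)^{1/2}\le C\,[w]_{A_2}\|f\|_{L^2(w)} .
\]
\end{theorem}

This is sharp both in $m$ and in $[w]_{A_2}$; see Remark~\ref{rem:sharp}.

We do not prove \eqref{eq:conj} itself, and our third result identifies an obstacle. For $|a|\le1$ with $\dist(a,\Z[i])\ge1/4$, let
\[
Z_m(a)=\sup_{N\in\mathbb N}\Big|\sum_{n\in\Z[i],\ |n|\le N}\frac{\chi_m(n+a)}{|n+a|^2}\Big| .
\]
These sums are planar analogues of the Hurwitz zeta function on the line $\operatorname{Re}s=1$.

\begin{theorem}\label{thm:main3}
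Let $\gamma\ge0$.
\begin{enumerate}
\item If $\|B^m\|_{L^2(w)\to L^2(w)}\le Cm(\log m)^{\gamma}[w]_{A_2}$ for all $m\ge2$ and $w\in A_2$, then $Z_m(a)\le C'(\log m)^{1/2+\gamma}$, uniformly in $a$.
\item If \eqref{eq:main1s} holds with the exponent $\gamma$ in place of $2/3+\eps$, then $Z_m(a)\le C'(\log m)^{\gamma}$, uniformly in $a$.
\end{enumerate}
\end{theorem}

The method of Vinogradov and Korobov gives the exponent $2/3$ for sums of this kind; see \cite[Chapter 8]{IK}, and \cite{Col} for number fields. For special $a$ there is an Euler product and other methods apply, but for general $a$ we know of no smaller exponent. Lowering the $2/3$ in \eqref{eq:main1s}, or lowering the $1/3$ in \eqref{eq:main1} below $1/6$, would give one. The conjecture \eqref{eq:conj} would give $1/2$.

Section~\ref{sec:vin} shows that $\iint\chi_m(x-y)F(y)G(x)$ has cancellation once $F$ and $G$ are spread out over about $(\log m)^{2/3}$ dyadic generations, whatever their finer structure. Section~\ref{sec:beurling} turns this into Theorem~\ref{thm:main1} and also proves Theorem~\ref{thm:main2}. Theorem~\ref{thm:main3} is proved in Section~\ref{sec:appl}. The results quoted from the literature are stated in the Appendix.

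\subsection*{Notation}
The letters $c,C$ denote positive absolute constants, and $X\lesssim Y$ means $X\le CY$. We write $\langle f,g\rangle=\int fg$, $u(E)=\int_Eu$, $\sigma=w^{-1}$ and $e(t)=e^{2\pi it}$. The side length of $Q$ is $\ell(Q)$, and $\ch^i(Q)$ is the set of its $4^i$ dyadic subsquares of generation $i$. The tent function is
\[
\Lambda(z)=(1-|\operatorname{Re}z|)_+(1-|\operatorname{Im}z|)_+ .
\]
The integers $\tau$ and $b$ are defined by
\[
2^{\tau-1}<m\le2^\tau,\qquad b=\lceil\log_2\tau\rceil .
\]
In Sections~\ref{sec:vin} and~\ref{sec:beurling} we assume that $\tau$ is large, since bounded $m$ is covered by Theorem~\ref{thm:HRT}.

\section{Bilinear character integrals with diffuse coefficients}\label{sec:vin}

Fix a smooth radial $\psi$, supported in $\{1/8\le|z|\le1/2\}$, with $\sum_{j\in\Z}\psi(2^{-j}z)=1$ for $z\ne0$. The function $\varphi(z)=\psi(z)/(|z|^2\Lambda(z))$, extended by zero, is Lipschitz. For a square $Q$, let $T_Q$ be the operator with kernel
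\[
k_Q(x,y)=\frac{1_Q(x)1_Q(y)}{|Q|}\,\chi_m(x-y)\,\varphi\Big(\frac{x-y}{\ell(Q)}\Big).
\]
Call a function $F$ on $Q$ \emph{$L$-diffuse} if $\ave{|F|}_P\le1$ for all $P\in\ch^L(Q)$. Let $\beta_m(L)$ be the least number such that
\[
|\langle T_QF,G\rangle|\le\beta_m(L)|Q|
\]
for all $L$-diffuse $F$ and $G$. It does not depend on $Q$.

\begin{theorem}\label{thm:vin}
If $C\tau^{2/3}\le L\le\tau/C$, then $\beta_m(L)\le C\,2^{-cL^3/\tau^2}$.
\end{theorem}

The scheme of the proof is Vinogradov's: two applications of H\"older's inequality reduce the problem to counting solutions of a system of power sums. Lewko \cite{Lew} recently used this system to bound bilinear sums over arbitrary subsets of finite fields. Our count adapts the iteration of Linnik and Karatsuba (see \cite[Chapter 8]{IK}), with small squares in place of residue classes. The variables are separated by a broad--narrow argument as in \cite{BG}.

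\subsection{A mean value theorem for measures}

Let $k$ and $n$ be positive integers, and let $S_0=[-\frac12,\frac12)^2\subset\C$. Define
\[
\Gamma(\xi)=\big(2^{(k-j)n}\xi^j\big)_{j=1}^k\in\C^k=\R^{2k},\qquad \Phi(h)=\prod_{j=1}^k\Lambda(h_j).
\]

\begin{lemma}\label{lem:mv}
Let $k$ exceed a large absolute constant, and let $n\ge k^2$ and $s=7k^2$. Let $\mu$ be a positive measure on $S_0$ with $\mu(S)\le|S|$ for all $S\in\ch^{4n}(S_0)$. Then
\[
\int\Phi\Big(\sum_{i=1}^s\big(\Gamma(\xi_i)-\Gamma(\xi_i')\big)\Big)\,d\mu^{\otimes2s}\le2^{-2k^2n/3}.
\]
\end{lemma}

\begin{proof}
We have $\Phi(h)=\int e(\alpha\cdot h)W(\alpha)\,d\alpha$ for a probability density $W$. For $0\le t\le4n$ and $S\in\ch^t(S_0)$, put $\mu_S=|S|^{-1}\mu|_S$ and
\[
f_S(\alpha)=\int e(\alpha\cdot\Gamma(\xi))\,d\mu_S(\xi),\qquad
J_q(t)=\max_{S\in\ch^t(S_0)}\int|f_S|^{2q}W\le1 .
\]
We must estimate $J_s(0)$. Let $d=\lfloor n/k\rfloor\ge k$, and let $\kappa$ be the least integer with $2^\kappa\ge8k$. We claim that, for $0\le t<3n$ and $k^2\le q\le7k^2$,
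\begin{equation}\label{eq:rec}
J_{q+k}(t)\le2^{\kappa(2-2k^2)}J_{q+k}(t+\kappa)+2^{Ck^2\log k-dp(p+1)}J_q(t+d),
\end{equation}
where $p=\lfloor kn/(n+t+d)\rfloor$.

\textbf{Part 1}: Separation of variables. Fix $S\in\ch^t(S_0)$ and $\alpha$. The number $f_S(\alpha)$ is the mean of $f_{S'}(\alpha)$ over $S'\in\ch^\kappa(S)$. Take the $4k$ squares $S'$ for which $|f_{S'}(\alpha)|$ is largest. Some $k$ of them, say $S_1,\dots,S_k$, agree in the parity of their row and of their column, so their mutual distances are at least $2^{-t-\kappa}$. Also
\[
|f_S|\le4k\,4^{-\kappa}\max_{S'}|f_{S'}|+\min_i|f_{S_i}| .
\]
Hence either $|f_S|\le2^{-\kappa}\max_{S'}|f_{S'}|$ or $|f_S|\le2\min_i|f_{S_i}|$.

The points $\alpha$ of the first kind contribute at most the first term of \eqref{eq:rec}. For the others, note that $|f_S|^{2q}$ is at most the mean of $|f_U|^{2q}$ over $U\in\ch^d(S)$, and that there are at most $4^{\kappa k}$ choices of $S_1,\dots,S_k$. So it suffices to show, for fixed separated $S_1,\dots,S_k$ and fixed $U$, that
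\begin{equation}\label{eq:broad}
\int\prod_{i=1}^k|f_{S_i}|^2\,|f_U|^{2q}\,W\le2^{Ck^2\log k-dp(p+1)}J_q(t+d).
\end{equation}

\textbf{Part 2}: Proof of \eqref{eq:broad}. The left side is the integral of $\Psi\big(\sum_{i\le k}(\Gamma(\xi_i)-\Gamma(\xi_i'))\big)$ against $\prod_id\mu_{S_i}(\xi_i)\,d\mu_{S_i}(\xi_i')$, where
\[
\Psi(h)=\int e(\alpha\cdot h)|f_U|^{2q}W
=\int\Phi\Big(h+\sum_{l=1}^q\big(\Gamma(\eta_l)-\Gamma(\eta_l')\big)\Big)\,d\mu_U^{\otimes2q}.
\]
The first formula gives $|\Psi|\le J_q(t+d)$. By the second, the integrand vanishes unless there are $\eta_l,\eta_l'\in U$ with
\[
\Big|\sum_i(\xi_i^j-\xi_i'^j)+\sum_l(\eta_l^j-\eta_l'^j)\Big|\le2\cdot2^{(j-k)n},\qquad1\le j\le k .
\]
The right side increases with $j$. By the binomial theorem, these inequalities therefore remain true, with an extra factor $2^j$, after the centre $z_U$ of $U$ is subtracted from every variable.

Put $\zeta_i=2^t(\xi_i-z_U)$ and $\zeta_i'=2^t(\xi_i'-z_U)$. These have modulus at most $2$. The points $\eta_l,\eta_l'$ are within $2^{-t-d}$ of $z_U$, and $2^{jt+(j-k)n}\le2^{-jd}$ for $j\le p$. Thus
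\begin{equation}\label{eq:box}
\Big|\sum_i\zeta_i^j-\sum_i\zeta_i'^j\Big|\le
\begin{cases}C^k2^{-jd},&1\le j\le p,\\ C^k,&p<j\le k,\end{cases}
\end{equation}
the second case being trivial.

Fix the $\xi_i'$. Moving $\xi_i$ within a square of $\ch^{4n}(S_0)$ moves $\zeta_i$ by at most $2\cdot2^{-n}\le2\cdot2^{-kd}$. This preserves \eqref{eq:box} with a larger $C$. By the hypothesis on $\mu$, the $\prod_i\mu_{S_i}$-measure of the set \eqref{eq:box} is then at most $4^{\kappa k}$ times the Lebesgue measure of the set of $\zeta\in\C^k$ that satisfy the enlarged \eqref{eq:box} and have $|\zeta_i-\zeta_{i'}|\ge2^{-\kappa}$ for $i\ne i'$.

The map $\zeta\mapsto(\sum_i\zeta_i^j)_{j\le k}$ is at most $k!$-to-one, by Newton's identities. On our set its real Jacobian is
\[
\Big|k!\prod_{i<i'}(\zeta_i-\zeta_{i'})\Big|^2\ge2^{-\kappa k^2}.
\]
The measure in question is therefore at most $4^{\kappa k}k!\,2^{\kappa k^2}C^{k^2}\prod_{j\le p}2^{-2jd}$. This proves \eqref{eq:broad}, and hence \eqref{eq:rec}.

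\textbf{Part 3}: Iteration. Put
\[
g(t)=\frac9{10}k^2n^2\Big(\frac1{n+t}-\frac1{4n}\Big).
\]
We show by downward induction on $t\le 4n$ that $J_{k^2+lk}(t)\le2^{-g(t)}$ whenever $0\le l\le6k$ and $t+ld\ge3n$. For $t\ge3n$ this holds because $g(t)\le0$.

Let $t<3n$, so that $l\ge1$, and use \eqref{eq:rec} with $q=k^2+(l-1)k$. The induction hypothesis applies to both terms. Since $g(t)-g(t+\kappa)\le\kappa k^2$, the first term is at most $\frac12 2^{-g(t)}$.

For the second, put $x=kn/(n+t)\in[k/4,k]$. Then $g(t)-g(t+d)\le\frac9{10}dx^2$. Also $p\ge x-2$, so $p(p+1)\ge\frac{19}{20}x^2$ for large $k$. The surplus $dx^2/20\ge k^3/320$ exceeds $Ck^2\log k+1$. Hence the second term is also at most $\frac122^{-g(t)}$.

Finally take $t=0$ and $l=6k$, and note that $g(0)=\frac{27}{40}k^2n>\frac23k^2n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:vin}}

Let $Q$ be the unit square, and set
\[
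r=\lfloor L/9\rfloor,\qquad n=2r-12,\qquad k=\lceil\tau/n\rceil,\qquad s=7k^2 .
\]
The assumptions on $L$ ensure that $k$ is large and $n\ge k^2$. Moreover $4n+r\le L$ and $2^{(k-1)n}\le m\le2^{kn}$.

Split $Q\times Q$ into products of squares from $\ch^r(Q)$. On the product with centres $x_0,y_0$, replace $\varphi(x-y)$ by $\varphi(z_0)$, where $z_0=x_0-y_0$. The total error is $O(2^{-r})$, and only products with $1/8\le|z_0|\le1/2$ remain. On such a product put
\[
\xi=2^{r-6}\,\frac{x-x_0}{x-y_0},\qquad\eta=2^{r-6}\,\frac{y-y_0}{y-x_0}.
\]
Then $|\xi|,|\eta|\le1/4$, and
\[
z_0(x-y)=(x-y_0)(x_0-y)(1-2^{-n}\xi\eta).
\]
Since $\chi_m$ is multiplicative, $\chi_m(x-y)$ equals $\chi_m(1-2^{-n}\xi\eta)$ times a unimodular function of $x$ and a unimodular function of $y$.

The inverses of $x\mapsto\xi$ and $y\mapsto\eta$ are $C2^{-r}$-Lipschitz. As $F$ and $G$ are $L$-diffuse, the images of $4^r|G|\,dx$ and $4^r|F|\,dy$ satisfy the hypothesis of Lemma~\ref{lem:mv} after division by an absolute constant. Expanding the logarithm gives
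\[
\chi_m(1-2^{-n}\xi\eta)=e\big([\Gamma(\xi),\Gamma(\eta)]\big)+O(2^{-n}),
\]
where the real bilinear form $[\cdot,\cdot]$ is
\[
[P,P']=\sum_{j=1}^k\lambda_j\,2^{(j-k)n}\operatorname{Im}(P_jP_j'),\qquad
\lambda_j=\frac{m2^{-kn}}{\pi j}\in\Big[\frac{2^{-n}}{\pi k},1\Big].
\]
It remains to bound
\[
I=\iint e\big([\Gamma(\xi),\Gamma(\eta)]\big)\,d\mu(\xi)\,d\nu(\eta)
\]
for complex measures whose variations satisfy the hypothesis of Lemma~\ref{lem:mv}.

Let $\pi_\mu$ be the image of $|\mu|^{\otimes s}$ under $(\xi_i)\mapsto\sum_i\Gamma(\xi_i)$, and define $\pi_\nu$ likewise. All these measures have mass at most one. Apply H\"older's inequality in $\eta$ and expand the $s$th power of the $\xi$-integral. For some unimodular function $\omega$, we get
\[
|I|^s\le\int\Big|\int\omega(\eta)\,e\big([P,\Gamma(\eta)]\big)\,d|\nu|(\eta)\Big|\,d\pi_\mu(P).
\]
Repeating this in the variable $P$ gives
\[
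|I|^{s^2}\le\Big|\iint e([P,P'])\,d\pi(P)\,d\pi'(P')\Big|,\qquad|\pi|\le\pi_\mu,\quad|\pi'|\le\pi_\nu .
\]

Now use Theorem~\ref{thm:dls} in $\R^{2k}$, with the variables $(\operatorname{Re}P_j,\operatorname{Im}P_j)$ and $\lambda_j2^{(j-k)n}(\operatorname{Im}P_j',\operatorname{Re}P_j')$. For both real coordinates with index $j$, take $X_j=ks2^{(k-j+1)n}$ and $Y_j=s$. In each of the two resulting proximity conditions, all real coordinates of the two vectors $P$, respectively $P'$, differ by at most $1/2$. There $\Phi\ge4^{-k}$, so Lemma~\ref{lem:mv} gives
\[
|I|^{2s^2}\le2^{Ck\log k}\,2^{nk(k+1)}\,2^{-4k^2n/3}\le2^{-k^2n/4}.
\]
Thus $|I|\le2^{-cn/k^2}\le2^{-c'L^3/\tau^2}$. The errors $2^{-r}$ and $2^{-n}$ obey the same bound. \qed

\section{Powers of the Beurling transform}\label{sec:beurling}

The link between Section~\ref{sec:vin} and weighted estimates is the following statement.

\begin{theorem}\label{thm:transfer}
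Suppose that $b\le L\le\tau/2$ and $\beta_m(L)\le\tau^{-2}$. Then, for bounded compactly supported $f,g$ and for $w\in A_2$,
\[
|\langle T_mf,g\rangle|\lesssim L\,\mathcal A(f,g),\qquad
\|T_m\|_{L^2(w)\to L^2(w)}\lesssim b^2\sqrt L\,[w]_{A_2}.
\]
\end{theorem}

That the weighted norm can be as small as the square root of the sparse constant is the phenomenon established in \cite{HL}, where $\tau$ plays the role of $L$. We obtain it here from a Carleson estimate and a testing theorem.

\subsection{A dyadic model}

We average over dyadic grids, as in \cite{Hyt}. Put
\[
E_Q^if=\sum_{P\in\ch^i(Q)}\ave{f}_P1_P,\qquad\Delta_Q=E_Q^1-E_Q^0,\qquad D_Q=E_Q^{\tau+b}-E_Q^{\tau-b}.
\]
Thus $D_Q$ is the sum of $\Delta_P$ over the family $\mathcal W(Q)=\bigcup_{\tau-b\le i<\tau+b}\ch^i(Q)$.

\begin{lemma}\label{lem:kernel}
The kernels of $T_Q-D_QT_Q$ and $T_Q-D_QT_QD_Q$ are $O(\tau^{-1}|Q|^{-1})$.
\end{lemma}

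\begin{proof}
Let $\ell(Q)=1$. The kernel $k_Q$ is $Cm$-Lipschitz on $Q\times Q$, so applying $E_Q^{\tau+b}$ in $x$ changes it by $O(2^{-b})$.

Consider a square of side $h=2^{b-\tau}$ on which $k_Q(\cdot,y)$ is not identically zero. There the amplitude is constant up to $O(h)$. The phase $-2m\arg(x-y)$ is, up to $O(mh^2)$, affine with gradient of length at least $m$. The average of $k_Q(\cdot,y)$ on this square is therefore $O(h+mh^2+(mh)^{-1})=O(\tau^{-1})$.

This proves the first claim. The second follows by symmetry in $x$ and $y$, since $D_Q$ has norm at most $2$ on $L^\infty$.
\end{proof}

Fix a large integer $N$. Let $\mathcal D$ be the standard dyadic grid translated by a uniformly random vector in $[0,2^N)^2$. Define
\[
T^Nf=\sum_{|j|\le N}\big(K_m\psi(2^{-j}\cdot)\big)*f,\qquad
T^{\mathcal D}=\sum_{Q\in\mathcal D,\ 2^{-N}\le\ell(Q)\le2^N}D_QT_QD_Q .
\]

\begin{lemma}\label{lem:model}
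The operator $T^N-\mathbb E\,T^{\mathcal D}$ satisfies the hypotheses of Theorem~\ref{thm:HRT} with an absolute constant $C_0$.
\end{lemma}

\begin{proof}
Two points $x,y$ lie in the same square of side $2^j$ with probability $\Lambda(2^{-j}(x-y))$. Hence the expectation of $\sum_{\ell(Q)=2^j}k_Q(x,y)$ is $K_m(x-y)\psi(2^{-j}(x-y))$. By translation and dilation invariance, our operator is convolution with $\sum_{|j|\le N}4^{-j}\rho(2^{-j}z)$ for a function $\rho$ supported in $[-1,1]^2$.

Lemma~\ref{lem:kernel} gives $|\rho|\lesssim1/\tau$. We have $\int\rho=0$, because $\int K_m\psi=0$ and $D_Q1=0$. The kernel of $\sum_{\ell(Q)=1}D_QT_QD_Q$ is bounded, and is constant in $x$ on grid squares of side $2^{-\tau-b}$. Such squares separate $x$ from $x'$ with probability $O(2^{\tau+b}|x-x'|)$. Therefore $\rho$ is $C4^\tau$-Lipschitz.

The size bound follows, and so does the modulus of continuity $C\min\{\tau^{-1},4^\tau t\}$, whose Dini integral is $O(1)$. Finally, $|\hat\rho(\xi)|\lesssim\min\{|\xi|/\tau,1/\tau,4^\tau/|\xi|\}$. Thus $\sum_j|\hat\rho(2^j\xi)|\lesssim1$, which is the $L^2$ bound.
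\end{proof}

Since $T^Nf\to T_mf$ in $L^2$, it is enough to estimate $\langle T^{\mathcal D}f,g\rangle$ for bounded compactly supported $f$ and $g$, uniformly in $N$ and $\mathcal D$. In the rest of this section, all squares belong to a fixed grid $\mathcal D$.

\subsection{Stopping squares}\label{ss:stop}

Let $u\ge|f|$ and $v\ge|g|$ be locally integrable. The \emph{stopping children} of a square $R$ are the maximal $S\subset R$ with $\ave{u}_S>4\ave{u}_R$ or $\ave{v}_S>4\ave{v}_R$. They cover at most half of $R$. Starting from the squares of side $2^N$ and iterating, we obtain a sparse family $\Sc$. We discard any $R$ with $u(R)v(R)=0$, together with its subsquares, since these contribute nothing.

For $R\in\Sc$, let $\Tc(R)$ consist of the squares $Q\subset R$ that lie in no stopping child of $R$. On these squares, and on the stopping children, the averages of $u$ and $v$ are at most $16$ times their averages on $R$. Define $s_R$ by
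\begin{equation}\label{eq:sR}
\sum_{Q\in\Tc(R)}|\langle T_QD_Qf,D_Qg\rangle|=s_R\,|R|\ave{u}_R\ave{v}_R .
\end{equation}
With the convention $0/0=0$, also put
\[
e_P=\frac{\|\Delta_Pf\|_2^2}{\ave{u}_P},\qquad\Ec_Q=\sum_{P\in\mathcal W(Q)}e_P .
\]

\begin{lemma}\label{lem:tree}
Under the assumptions of Theorem~\ref{thm:transfer},
\[
s_R\lesssim L\qquad\text{and}\qquad s_R^2\,u(R)\lesssim b^2u(R)+bL\sum_{Q\in\Tc(R)}\Ec_Q .
\]
\end{lemma}

\begin{proof}
By homogeneity, let $\ave{u}_R=\ave{v}_R=1$. All sums over $Q$ run over $\Tc(R)$.

On $R$, write $f=f_0+f_1$, where $f_1=\sum_S(f-\ave{f}_S)1_S$ and $S$ runs over the stopping children. Then $|f_0|\le16$. Split $g$ in the same way, and set
\[
\gamma_Q=\ave{|D_Qf_0|^2+|D_Qg_0|^2}_Q^{1/2},\qquad\theta_Q=\ave{|D_Qf_1|+|D_Qg_1|}_Q .
\]
Each $\Delta_P$ occurs in at most $2b$ of the operators $D_Q$. Also, $D_Q$ annihilates $(f-\ave{f}_S)1_S$ unless $Q$ is one of the first $\tau+b$ ancestors of $S$. Hence
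\begin{equation}\label{eq:gt}
\sum_Q|Q|\gamma_Q^2\lesssim b|R|,\qquad\sum_Q|Q|\theta_Q\lesssim\tau|R| .
\end{equation}

Let $V_Q$ be the union of the stopping children $S\subset Q$ with $\ell(S)\ge2^{-L}\ell(Q)$. Then $\sum_Q|V_Q|\le L|R|$. Put $F_Q=1_{Q\setminus V_Q}D_Qf$ and $G_Q=1_{Q\setminus V_Q}D_Qg$. If $V$ is a union of squares of $\ch^L(Q)$, then, as $L\le\tau-b$,
\begin{equation}\label{eq:V}
\int_V|D_Qf|\le2u(V),\qquad
\int_V|D_Qf|\le\sum_{\substack{P\in\mathcal W(Q)\\ P\subset V}}\big(u(P)e_P\big)^{1/2}\le\big(2b\,u(V)\Ec_Q\big)^{1/2}.
\end{equation}
The first inequality also holds for $g$ and $v$.

A square of $\ch^L(Q)$ either lies in $V_Q$ or belongs to $\Tc(R)$. So $F_Q/8$ and $G_Q/8$ are $L$-diffuse. Combining the bound on $\beta_m(L)$ with the size of $k_Q$, we get
\[
|\langle T_QF_Q,G_Q\rangle|\lesssim|Q|\min\{\tau^{-2},\gamma_Q^2+\theta_Q^2\}\le|Q|\big(\gamma_Q^2+\theta_Q/\tau\big).
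\]
By \eqref{eq:gt}, these terms sum to $O(b|R|)$.

The rest of $\langle T_QD_Qf,D_Qg\rangle$ is at most a constant times
\[
\frac1{|Q|}\Big(\int_{V_Q}|D_Qf|\int_Q|D_Qg|+\int_Q|D_Qf|\int_{V_Q}|D_Qg|\Big)
\lesssim\min\big\{|V_Q|,\,(b|V_Q|\Ec_Q)^{1/2}\big\},
\]
by \eqref{eq:V}. Summing the first bound gives $s_R\lesssim b+L\lesssim L$. Summing the second by Cauchy--Schwarz gives the other claim.
\end{proof}

\subsection{A Carleson estimate}

The next lemma is a standard consequence of the convexity of $x\log x$.

\begin{lemma}\label{lem:entropy}
Suppose that $u(P)\le\Theta\,u(E)$ whenever $P$ is a dyadic square, $E\subset P$ and $|E|\ge|P|/2$. Then $\sum_{P\subset R}e_P\lesssim\Theta\,u(R)$ for every $R\in\Sc$.
\end{lemma}

\begin{proof}
Normalize $|R|=u(R)=1$, and note that $\Theta\ge1$. Taking real and imaginary parts and writing $f=(u+f)-u$, we may assume that $0\le f\le2u$.

Let $H(x)=x\log x$. The averages of $f$ on $P$ and on its children lie in $[0,8\ave{u}_P]$, and $H''(x)=1/x$. Taylor's formula gives
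\[
\frac{e_P}{16}\le\int_PH(E_P^1f)-\int_PH(E_P^0f).
\]
Let $M_Ru$ be the maximal function of $u$ over dyadic subsquares of $R$. The sum of the right sides over the first $i$ generations telescopes, and is at most
\[
1+\int_RH(E_R^if)\le1+2\int_Ru\log^+(2E_R^iu)\le1+2\int_Ru\log(2M_Ru).
\]

Put $O_l=\{M_Ru>8^l\}$ for $l\ge0$. A maximal square $P$ of $O_l$ has $\ave{u}_P\le4\cdot8^l$, so $|P\cap O_{l+1}|\le|P|/2$. Hence $u(O_l)\le\Theta\,u(O_l\setminus O_{l+1})$, and $\sum_lu(O_l)\le\Theta$. The last integral is therefore $O(\Theta)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:transfer} and \ref{thm:main1}}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
The sparse bound follows from \eqref{eq:sR} and Lemma~\ref{lem:tree} with $u=|f|$ and $v=|g|$.

For the weighted bound, let $A=[w]_{A_2}$. We choose the majorants by Rubio de Francia's iteration. The dyadic maximal operator $M_\sigma$ for the measure $\sigma$ has norm at most $2$ on $L^2(\sigma)$. Put
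\[
\phi=\sum_{i\ge0}4^{-i}M_\sigma^i(|f|w),\qquad u=\phi\sigma .
\]
Then $u\ge|f|$, $\|u\|_{L^2(w)}\le2\|f\|_{L^2(w)}$ and $M_\sigma\phi\le4\phi$. The last property gives
\begin{equation}\label{eq:A1}
\frac{u(P)}{\sigma(P)}\le4\,\frac{u(E)}{\sigma(E)}\qquad(E\subset P,\ |E|>0).
\end{equation}
Define $v$ from $g$ in the same way, with $w$ and $\sigma$ interchanged.

If $E\subset P$ and $|E|\ge|P|/2$, then $\sigma(P)w(P)\le4A|E|^2\le4A\,\sigma(E)w(P)$. By \eqref{eq:A1}, Lemma~\ref{lem:entropy} applies with $\Theta=16A$. The same property and sparseness give $\sum_{R\in\Sc,\,R\subset R_0}u(R)\le16A\,u(R_0)$. Each $P$ belongs to at most $2b$ of the families $\mathcal W(Q)$. So Lemma~\ref{lem:tree} yields, for $R_0\in\Sc$,
\[
\sum_{R\in\Sc,\ R\subset R_0}s_R^2\,u(R)\lesssim b^2LA\,u(R_0).
\]
Using \eqref{eq:A1} with $P=R_0$ and $E=R$, we deduce that
\begin{equation}\label{eq:pack}
\sum_{R\in\Sc,\ R\subset R_0}s_R^2\,\sigma(R)\lesssim b^2LA\,\sigma(R_0).
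\end{equation}
The argument is symmetric in $(f,u,\sigma)$ and $(g,v,w)$, so \eqref{eq:pack} also holds for $w$.

The squares with $s_R\le1$ contribute $O(A)\|u\|_{L^2(w)}\|v\|_{L^2(\sigma)}$ to the sum of \eqref{eq:sR} over $R$, by \eqref{eq:sparseA2}. The others fall into $O(b)$ classes $\Sc_i=\{R:2^{i-1}<s_R\le2^i\}$, because $s_R\lesssim\tau$. Fix $i$ and $R_0\in\Sc_i$, and let $R,R'$ run over the members of $\Sc_i$ inside $R_0$. Sparseness and \eqref{eq:pack} give
\begin{align*}
\int\Big(\sum_R\ave{\sigma}_R1_R\Big)^2w
&\le2\sum_R\ave{\sigma}_R\sum_{R'\subset R}\ave{\sigma}_{R'}w(R')\\
&\le4A\sum_R\sigma(R)\lesssim4^{-i}b^2LA^2\sigma(R_0).
\end{align*}
The same holds with $w$ and $\sigma$ interchanged. By Theorem~\ref{thm:test},
\[
\sum_{R\in\Sc_i}s_R|R|\ave{u}_R\ave{v}_R\lesssim b\sqrt L\,A\,\|u\|_{L^2(w)}\|v\|_{L^2(\sigma)}.
\]
Summing over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
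By Theorem~\ref{thm:vin}, we may take $L=\lceil C\tau^{2/3}b^{1/3}\rceil$ in Theorem~\ref{thm:transfer}. This gives \eqref{eq:main1s} and
\[
\|T_m\|_{L^2(w)\to L^2(w)}\le C_\eps\tau^{1/3+\eps}[w]_{A_2}.
\]
For the other half of the minimum we interpolate as in \cite{HRT}. Let $A=[w]_{A_2}$ and $\delta=c/A$. Apply the last bound to $w^{1+\delta}$, and recall that $\|T_m\|_{L^2\to L^2}=\pi/m$. Theorem~\ref{thm:SW} gives
\[
\|T_m\|_{L^2(w)\to L^2(w)}\le C_\eps2^{-c\tau/A}\tau^{1/3+\eps}A\le C_\eps'A^{4/3+\eps}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main2}}

It suffices to treat one block $M/2<m\le M$ with $M=2^\tau$. Let $\mathcal H$ be $\ell^2$ on this block, with normalized counting measure. Let $\bT_Q$ be the $\mathcal H$-valued operator whose components are the operators $T_Q$ for the different $m$. The operators $D_Q$ are the same for all these $m$.

Take $f$ scalar and $g$ with values in $\mathcal H$, and run the construction of Section~\ref{ss:stop} with $u=|f|$ and $v=|g|$. Fix $R\in\Sc$ and normalize $\ave{u}_R=\ave{v}_R=1$. By Lemma~\ref{lem:model} and \eqref{eq:sparseA2}, it is enough to prove
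\begin{equation}\label{eq:goal}
\Big|\sum_Q\langle\bT_QD_Qf,D_Qg\rangle\Big|\lesssim|R|,
\end{equation}
where $Q$ runs over any finite subset of $\Tc(R)$.

Let $L=\lfloor\tau/2\rfloor$, and keep the notation $V_Q,F_Q,\gamma_Q,\theta_Q$ from the proof of Lemma~\ref{lem:tree}. The bounds \eqref{eq:gt} remain valid.

If $\vartheta$ is the angle between $x-y$ and $x-y'$, then summing a geometric series gives
\begin{equation}\label{eq:corr}
\Big|\frac2M\sum_m\chi_m(x-y)\overline{\chi_m(x-y')}\Big|\lesssim\min\Big\{1,\frac1{M|\sin\vartheta|}\Big\}.
\end{equation}
If $h$ is $i$-diffuse on $Q$ with $i\le L$, then for every line $\lambda$,
\begin{equation}\label{eq:strip}
\int_Q|h|\min\Big\{1,\frac{\ell(Q)}{M\dist(\cdot,\lambda)}\Big\}\lesssim2^{-i}|Q| .
\end{equation}
Indeed, the $2^{-i}\ell(Q)$-neighbourhood of $\lambda$ meets $O(2^i)$ squares of $\ch^i(Q)$, and outside it the minimum is at most $2^i/M\le2^{-i}$.

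Expand $|\bT_Qh(x)|^2$ as a double integral in $y,y'$, and use \eqref{eq:strip} in $y'$ with the line through $x$ and $y$. This gives the pointwise bounds
\begin{equation}\label{eq:pt}
|\bT_Qh|^2\lesssim2^{-i}\ave{|h|}_Q\quad(h\ i\text{-diffuse}),\qquad
|\bT_Qh|^2\lesssim2^{-L}\ave{|h|^2}_Q\quad(h\in L^2).
\end{equation}
For the second bound, use $2|h(y)h(y')|\le|h(y)|^2+|h(y')|^2$ and apply \eqref{eq:strip} to the function $1$.

\textbf{Part 1}: The terms $F_Q$. By \eqref{eq:pt} and the size of the kernel,
\begin{align*}
|\langle\bT_QF_Q,D_Qg\rangle|&\lesssim|Q|\min\big\{2^{-L/2},(2^{-L/2}\gamma_Q+\theta_Q)(\gamma_Q+\theta_Q)\big\}\\
&\lesssim|Q|\big(\gamma_Q^2/b+\min\{2^{-L/2},b\theta_Q^2\}\big)\lesssim|Q|\big(\gamma_Q^2/b+\theta_Q/\tau\big).
\end{align*}
By \eqref{eq:gt}, the sum over $Q$ is $O(|R|)$.

\textbf{Part 2}: The terms $1_{V_Q}D_Qf$. For $1\le i\le L$, let $V_{Q,i}$ be the union of the stopping children in $\ch^i(Q)$, and put $F_{Q,i}=1_{V_{Q,i}}D_Qf$. For fixed $i$ the sets $V_{Q,i}$ are pairwise disjoint. The function $F_{Q,i}/32$ is $i$-diffuse, and $\|F_{Q,i}\|_1\lesssim|V_{Q,i}|$.

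By Lemma~\ref{lem:kernel}, replacing $D_Qg$ by $g$ in $\langle\bT_QF_{Q,i},D_Qg\rangle$ costs $O(|V_{Q,i}|/\tau)$. These errors sum to $O(|R|)$.

Fix $i$ and let $V_Q'=\bigcup_{l\le i}V_{Q,l}$. By \eqref{eq:pt},
\[
\sum_Q|\langle\bT_QF_{Q,i},1_{V_Q'}g\rangle|\lesssim2^{-i/2}\sum_Q|V_Q'|\le i\,2^{-i/2}|R| .
\]
Put $U_Q=1_{Q\setminus V_Q'}\bT_QF_{Q,i}$. We claim that
\begin{equation}\label{eq:L2}
\int\Big|\sum_QU_Q\Big|^2|g|\lesssim2^{-i}|R| .
\end{equation}
By Cauchy--Schwarz and summation in $i$, this implies \eqref{eq:goal}.

To prove \eqref{eq:L2} we expand the square, as in the weak type arguments of Christ and Rubio de Francia \cite{CR}. After splitting the scales into four classes, we may assume that $Q'\subsetneq Q$ implies $\ell(Q')\le\ell(Q)/16$. The diagonal terms are $O(2^{-i}|V_{Q,i}|)$ by \eqref{eq:pt}.

Let $Q'\subsetneq Q$, and suppose that $k_Q(x,y)k_{Q'}(x,y')\ne0$. Then $|x-y'|\le\ell(Q')/2$ and $|y-y'|\ge\frac34|x-y|$. If $\lambda$ is the line through $y$ and $y'$, computing the area of the triangle $xyy'$ in two ways gives
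\[
|\sin\vartheta|=\frac{|y-y'|\dist(x,\lambda)}{|x-y||x-y'|}\ge\frac{\dist(x,\lambda)}{\ell(Q')}.
\]
The function $\frac14|g|1_{Q'\setminus V_{Q'}'}$ is $i$-diffuse on $Q'$. Integrating first in $x$, with \eqref{eq:corr} and \eqref{eq:strip}, we get
\[
\int|(U_Q,U_{Q'})_{\mathcal H}|\,|g|\lesssim2^{-i}\,\frac{|V_{Q,i}|\,|V_{Q',i}|}{|Q|}.
\]
Summing over $Q'\subset Q$ and then over $Q$ proves \eqref{eq:L2}. \qed

\begin{remark}\label{rem:sharp}
Let $w=|z|^{2-\delta}$, so that $[w]_{A_2}\approx1/\delta$, and let $f=\sigma1_{\{|z|<1\}}$. Suppose that $\delta\log(2M)$ is small, $m\le M$ and $|z|<1/4$. The disc $\{|y|<|z|/(10m)\}$ contributes at least $c\delta^{-1}|z|^{\delta-2}$ to $T_mf(z)$ in modulus. The rest of the plane contributes $O(\log(2m)|z|^{\delta-2})$. Thus $\|B^mf\|_{L^2(w)}\ge cm[w]_{A_2}\|f\|_{L^2(w)}$ for all $m\le M$ at once.
\end{remark}

\section{Applications and conjectures}\label{sec:appl}

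We first test the operators on functions that concentrate near two lattices.

\begin{proof}[Proof of Theorem \ref{thm:main3}]
For $n\in\Z[i]$, the discs of radius $1/10$ about the points $n$ and $n+a$ are disjoint. Define
\[
w(z)=\begin{cases}\tau^{1/2}|z-n|^{2-1/\tau},&|z-n|<1/10,\\ \tau^{-1/2}|z-n-a|^{-2+1/\tau},&|z-n-a|<1/10,\\ 1,&\text{elsewhere.}\end{cases}
\]
We claim that $[w]_{A_2}\lesssim\tau$. On squares of side at least $1/100$, both $w$ and $\sigma$ have averages $O(\sqrt\tau)$, by periodicity. On a smaller square inside one of the discs, $w$ is a power weight with characteristic $O(\tau)$. On any other small square, $\sup w/\inf w\lesssim\sqrt\tau$.

Let $E$ be the union of the discs of radius $1/(10m)$ about the points of $\Z[i]\cap[0,N)^2$. Put $f=\sigma1_E$ and $g=w1_{E+a}$. Each disc carries the same mass of $f$, respectively $g$, namely
\[
\mu_0=2\pi\sqrt\tau\,(10m)^{-1/\tau}\approx\sqrt\tau .
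\]
Thus $\|f\|_{L^2(w)}\|g\|_{L^2(\sigma)}=N^2\mu_0$.

Since $|\nabla K_m(z)|\lesssim m|z|^{-3}$, replacing each disc by its centre gives
\[
\frac{\langle T_mf,g\rangle}{N^2\mu_0^2}=\sum_n\Lambda(n/N)K_m(n+a)+O(1)=\sum_{|n|\le N}K_m(n+a)+O(1).
\]
The second step uses that $\Lambda(n/N)-1_{\{|n|\le N\}}$ is $O(|n|/N)$ and vanishes for $|n|>2N$. Hence
\[
Z_m(a)\lesssim1+\tau^{-1/2}\|T_m\|_{L^2(w)\to L^2(w)},
\]
which proves (1).

A square that meets the supports of both $f$ and $g$ has side at least $c$. On such a square, both averages are at most $C\mu_0$ times the infimum of the Hardy--Littlewood maximal function of $1_{[-2,N+2]^2}$. The $L^2$ bound for that maximal function gives $\mathcal A(f,g)\lesssim N^2\mu_0^2$, and (2) follows.
\end{proof}

The same example shows that \eqref{eq:conj} cannot be proved by a uniform sparse bound.

\begin{corollary}
For infinitely many $m$, the best constant $C_m$ in $|\langle B^mf,g\rangle|\le C_m\mathcal A(f,g)$ is at least $c\,m\log\log m$.
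\end{corollary}

\begin{proof}
Take $a=1/2$. By Dirichlet's approximation theorem, for each $N$ there is $m\le C^{N^2}$ with $|\chi_m(n+a)-1|\le1/2$ for all $|n|\le N$. Then $Z_m(a)\ge c\log N$. The preceding proof gives $Z_m(a)\lesssim1+C_m/m$. Each $C_m$ is finite, so these $m$ tend to infinity with $N$.
\end{proof}

Theorem~\ref{thm:main2} also gives a bound without logarithmic loss for the full tensor of higher Riesz transforms.

\begin{corollary}
In the plane, for all $k\ge1$ and $w\in A_2$,
\[
\|\nabla^{2k}\Delta^{-k}f\|_{L^2(w)}\le C\sqrt k\,[w]_{A_2}\|f\|_{L^2(w)} .
\]
\end{corollary}

\begin{proof}
Writing the derivatives in the orthonormal frame $\sqrt2\,\partial,\sqrt2\,\bar\partial$ gives
\[
|\nabla^{2k}\Delta^{-k}f|^2=\sum_{|m|\le k}p_m|B^mf|^2,\qquad p_m=4^{-k}\binom{2k}{k+m}.
\]
Negative powers are handled by complex conjugation, and $p_m$ decreases in $|m|$. By Theorem~\ref{thm:main2} and partial summation, the integral against $w$ is at most $C[w]_{A_2}^2\|f\|_{L^2(w)}^2\sum_mp_m(1+m^2)$. The last sum equals $1+k/2$.
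\end{proof}

We expect much more cancellation than Theorem~\ref{thm:vin} provides. The following is an archimedean relative of the Paley graph conjecture on double character sums.

\begin{conjecture}
For every $\eps>0$ and all large $m$, we have $\beta_m(\lceil\tau^\eps\rceil)\le\tau^{-2}$.
\end{conjecture}

By Theorem~\ref{thm:transfer}, this would give \eqref{eq:conj} up to a factor $(\log m)^\eps$.

\appendix

\section{Quoted results}

\begin{theorem}[{\cite[Sections 1 and 2]{HRT}}]\label{thm:HRT}
Let $T$ be principal value convolution with a kernel $K$ on $\C$. Suppose that $\|T\|_{L^2\to L^2}\le C_0$, that $|K(z)|\le C_0|z|^{-2}$, and that
\[
|K(z)-K(z')|\le\omega\Big(\frac{|z-z'|}{|z|}\Big)|z|^{-2}\qquad(|z-z'|<|z|/2)
\]
for a modulus of continuity with $\int_0^1\omega(t)\,dt/t\le C_0$. Then $|\langle Tf,g\rangle|\lesssim C_0\mathcal A(f,g)$. Moreover, for all $f,g$ and $w\in A_2$,
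\begin{equation}\label{eq:sparseA2}
\mathcal A(f,g)\lesssim[w]_{A_2}\|f\|_{L^2(w)}\|g\|_{L^2(\sigma)} .
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Section 3]{HRT}, \cite{SW}}]\label{thm:SW}
If $0<\delta\le c/[w]_{A_2}$, then $[w^{1+\delta}]_{A_2}\le4[w]_{A_2}^{1+\delta}$. For a linear operator $T$,
\[
\|T\|_{L^2(w)\to L^2(w)}\le\|T\|_{L^2\to L^2}^{\delta/(1+\delta)}\,\|T\|_{L^2(w^{1+\delta})\to L^2(w^{1+\delta})}^{1/(1+\delta)} .
\]
\end{theorem}

\begin{theorem}[{\cite{NTV,LSU}}]\label{thm:test}
Let $\Sc$ be a family of squares of bounded size from one dyadic grid. Suppose that, for every $R_0\in\Sc$,
\[
\Big\|\sum_{R\in\Sc,\ R\subset R_0}\ave{\sigma}_R1_R\Big\|_{L^2(w)}\le C_0\,\sigma(R_0)^{1/2},
\]
and that the same holds with $w$ and $\sigma$ interchanged. Then, for $u,v\ge0$,
\[
\sum_{R\in\Sc}|R|\ave{u}_R\ave{v}_R\lesssim C_0\|u\|_{L^2(w)}\|v\|_{L^2(\sigma)}.
\]
\end{theorem}

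\begin{theorem}[Double large sieve {\cite[Lemma 2.4]{BI}}]\label{thm:dls}
Let $\pi,\pi'$ be finite complex measures on $\R^D$, supported in $\{|x_i|\le X_i\ \forall i\}$ and $\{|y_i|\le Y_i\ \forall i\}$ respectively. Then
\begin{multline*}
\Big|\iint e(x\cdot y)\,d\pi(x)\,d\pi'(y)\Big|^2\le C^D\prod_{i=1}^D(1+X_iY_i)\\
\times|\pi|^{\otimes2}\Big\{|x_i-x_i'|\le\frac1{2Y_i}\ \forall i\Big\}\;|\pi'|^{\otimes2}\Big\{|y_i-y_i'|\le\frac1{2X_i}\ \forall i\Big\}.
\end{multline*}
\end{theorem}

The statement in \cite{BI} is for finitely supported measures. The general case follows by weak approximation of the measures and their variations, since the two sets on the right are closed.

\end{document}
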